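\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\eg}{\varepsilon_{\rm g}}
\newcommand{\ep}{\varepsilon_{\rm p}}
\newcommand{\Pg}{P_{\rm g}}
\newcommand{\Qp}{Q^{\rm p}}
\newcommand{\Qi}{Q^{\rm in}}
\newcommand{\Qo}{Q^{\rm out}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\title[Scattering through weakly modulated media]
{Scattering through weakly modulated media: causality is the only constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all limits of operator valued scattering matrices for the wave
equation with a real, time dependent permittivity which has no memory and
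tends to that of vacuum. In every dimension they are exactly the causal
operators, and the permittivities can be taken to converge in $C^\alpha$ for
all $\alpha<1$. In particular, over any finite time, an arbitrarily thin and
weakly modulated slab can imitate a perfect absorber, an isolator or a medium
with memory. The result fails for $\alpha=1$.
\end{abstract}

\maketitle

\section{Introduction}

Static dielectrics obey many restrictions, such as reciprocity and trade-offs
between thickness, bandwidth, absorption and delay. Time dependent media are
studied largely in the hope of escaping them -- see \cite{gal} for a survey
and \cite{HM} for examples. It is a basic question which restrictions remain
-- see \cite[\S 3]{HM} and \cite[\S 6]{DCY}. The reflection and transmission
coefficients of such media are operators, studied by Horsley, Galiffi and Wang
\cite{HGW}. Galkowski and Zworski \cite{GZ} constructed them rigorously for a
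model with memory and asked about their behaviour in asymptotic regimes. We
describe all their limits in the regime of weak and fast modulation, and find
that only causality survives.

Let $B=\{|x|<R\}\subset\RR^n$, where $R>0$ is arbitrary. We consider
\begin{equation}\label{eq:P}
\begin{gathered}
P_\varepsilon:=\partial_t\,\varepsilon(t,x)\,\partial_t-\Delta_x,
\qquad \Box:=\partial_t^2-\Delta_x,\\
\varepsilon\in\mathscr M:=\{\varepsilon:\RR^{1+n}\to[\tfrac12,2]\ :\
\varepsilon-1\in\Cc(\RR\times B)\}.
\end{gathered}
\end{equation}
For $n=1,2$ this is Maxwell's equation for a transverse vector potential in a
dielectric without loss or memory. Solutions and operators are real unless we
say otherwise. We recall that a subset of $\Cc$ is bounded if its elements are
supported in a fixed compact set and each derivative is uniformly bounded.

\subsection{Scattering matrices of weakly modulated slabs}

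Suppose that $n=1$ and $g=(g_+,g_-)\in\Cc(\RR;\RR^2)$. The solution of
$P_\varepsilon u=0$ equal to $g_+(t-x)+g_-(t+x)$ for $t\ll0$ has the form
\[
u(t,x)=\begin{cases} g_+(t-x)+f_-(t+x),& x<-R,\\
f_+(t-x)+g_-(t+x),&x>R.\end{cases}
\]
The scattering matrix is $\mathscr S_\varepsilon:g\mapsto(f_+,f_-)$. Now let
\[
\mathscr S=\begin{pmatrix}\mathscr T_+&\mathscr R_-\\
\mathscr R_+&\mathscr T_-\end{pmatrix}:
\Cc(\RR;\RR^2)\to C^\infty(\RR;\RR^2)
\]
be any continuous linear map. We call it \emph{causal} if, for all $s\in\RR$,
\begin{equation}\label{eq:causal}
\supp\varphi\subset[s,\infty)\ \Longrightarrow\
\supp\mathscr T_\pm\varphi\subset[s,\infty),\quad
\supp\mathscr R_\pm\varphi\subset[s-2R,\infty).
\end{equation}
This says that nothing crosses the slab faster than light, and that nothing is
reflected before the wave reaches the slab.

\begin{theo}\label{t:1}
The map $\mathscr S$ is causal if and only if for every bounded set
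$\mathscr B\subset\Cc(\RR;\RR^2)$ there is a sequence
$\varepsilon_\nu\in\mathscr M$ such that
\begin{gather*}
\varepsilon_\nu\to1\ \text{ in $C^\alpha(\RR^2)$ for every $\alpha<1$},\\
\mathscr S_{\varepsilon_\nu}g\to\mathscr Sg\ \text{ in $C^\infty(\RR;\RR^2)$,
uniformly for $g\in\mathscr B$.}
\end{gather*}
\end{theo}

Causal maps include the perfect absorber $\mathscr S=0$, the isolator
$\operatorname{diag}(I,0)$, and every causal filter, amplifier or delay line.
They also include the scattering matrices of the media with real memory
kernels in \cite[\S 2.2]{GZ}, so memory is a limiting case of time dependence.
No bound on absorption, isolation, gain or delay can therefore be given in
terms of thickness and contrast alone.

One medium serves all pulses in $\mathscr B$, so neither the shape of the
pulse nor its exact arrival time has to be known. Since the convergence is in
$C^\infty$, the error is not hidden in high frequency side bands.

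The medium does depend on $\mathscr B$, and the convergence is local in time.
A large amount of energy is stored in the slab and is released after the
observation has ended. Some proviso of this kind is necessary:
$\mathscr S_\varepsilon$ preserves the symplectic form
$\int g\cdot\tilde g'\,dt$, so $\mathscr S=0$ cannot be approximated in
$H^{1/2}(\RR)$.

\subsection{The wave equation in any dimension}

Put $Z:=\RR\times\{|x|>R\}$. Let $G_\varepsilon F$ be the solution of
$P_\varepsilon u=F$ which vanishes for $t\ll0$, and write $G_0$ for this
operator in vacuum. Adapting a term from \cite{SZ}, we call a continuous
linear map $G:\Cc(Z)\to C^\infty(Z)$ a \emph{causal black box} if
\begin{equation}\label{eq:box}
\Box GF=F,\qquad G\Box F=F,\qquad
\supp GF\subset\supp F+\{t\geq|x|\}.
\end{equation}
Nothing else is assumed about what happens in $B$.

\begin{theo}\label{t:2}
Let $n\geq1$. A continuous linear map $G:\Cc(Z)\to C^\infty(Z)$ is a causal
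black box if and only if for every bounded set $\mathscr B\subset\Cc(Z)$ there
is a sequence $\varepsilon_\nu\in\mathscr M$ such that
\begin{gather*}
\varepsilon_\nu\to1\ \text{ in $C^\alpha(\RR^{1+n})$ for every $\alpha<1$},\\
G_{\varepsilon_\nu}F\to GF\ \text{ in $C^\infty(Z)$, uniformly for
$F\in\mathscr B$.}
\end{gather*}
\end{theo}

What limits a weak modulation is its variation in time,
\[
\Var_I\varepsilon:=\int_I\|\partial_t\varepsilon(t,\bullet)\|_{L^\infty}dt .
\]

\begin{theo}\label{t:3}
{\rm(a)} If $I$ is an interval and $F,\varphi\in\Cc(I\times\RR^n)$, there is a
constant $C$ such that
\[
|\langle(G_\varepsilon-G_0)F,\varphi\rangle|\leq
C\|\varepsilon-1\|_{L^\infty}\exp(\Var_I\varepsilon),
\qquad\varepsilon\in\mathscr M .
\]
{\rm(b)} Let $G$ be a causal black box, $\mathscr B\subset\Cc(Z)$ a bounded
set, $\Omega\Subset Z$, $k\in\mathbb N$, $\delta>0$ and $0<\alpha<1$. For all
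large $\lambda$ there are $\varepsilon_\lambda\in\mathscr M$ with
\begin{gather}
|\partial_{t,x}^\beta(\varepsilon_\lambda-1)|\leq
C_\beta\lambda^{|\beta|-\alpha}\ \text{ for all $\beta$},\qquad
\Var_\RR\varepsilon_\lambda\leq C\log\lambda,\label{eq:size}\\
\sup_{F\in\mathscr B}\|G_{\varepsilon_\lambda}F-GF\|_{C^k(\Omega)}<\delta.
\label{eq:approx}
\end{gather}
\end{theo}

Thus, to imitate a nontrivial black box to a given small accuracy, a variation
of order $\log(1/\|\varepsilon-1\|_{L^\infty})$ is necessary and sufficient.
Part (a) also shows that the range $\alpha<1$ is optimal. If
$\varepsilon_\nu\to1$ uniformly and $\partial_t\varepsilon_\nu$ stays bounded,
the only limit is vacuum.

The closest earlier results come from homogenization. Limits can acquire
memory, see Tartar \cite{Ta}, and nonlocal limits of wave equations with
coefficients oscillating in space and time were found by Casado-D\'iaz et al
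\cite{CD}. Colombini and Spagnolo \cite{CS} showed that fast oscillations in
time can destroy the convergence of solutions. For static elasticity all
limits were determined by Camar-Eddine and Seppecher \cite{CES}, and we borrow
their plan of realising one elementary interaction and then superposing many.
In optics, modulation has been used to design matrices acting on finitely many
frequencies \cite{Bu} and to imitate other structures \cite{Pt}. We know of no
earlier characterisation of the limits of time dependent media.

We argue in two steps. In \S\ref{s:cells} we approximate a black box by
finitely many cells, each of which reads the field at one place and later
radiates from that place. (For the use of sensors and sources on a closed
surface compare Miller \cite{Mi}.) In \S\ref{s:cell} we build a cell from a
weak modulation. A Bragg grating traps a mode of frequency $\lambda$, a tiny
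modulation copies the signal into that mode, a parametric pump amplifies it by
a power of $\lambda$, and another tiny modulation converts it back. The
explicit profiles go back to Colombini, De Giorgi and Spagnolo \cite{CDS} and
were used to localise waves by Castro and Zuazua \cite{CZ}. A trap was
combined with a pump in \cite{CPR}, and strengthening a weak coupling by
parametric gain is an idea from quantum optics \cite{Qin}. The main difficulty
is to keep the high frequencies from leaking out of a cell, or from being
amplified by the other cells.

\section{General theory}

We first record estimates which need no control of $\nabla_x\varepsilon$. We
then reduce a black box to a finite system. We write
$x=(x_1,x')\in\RR\times\RR^{n-1}$; for $n=1$ the variable $x'$ is absent.

\subsection{Energy estimates}

Given $T>0$, let $\mathscr X$ and $\mathscr Y$ consist of the elements of
$C^\infty((-\infty,T];H^1(\RR^n))$ and $C^\infty((-\infty,T];H^{-1}(\RR^n))$,
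respectively, which vanish for $t\leq0$. We put
\[
\|u\|_{k,I}:=\sum_{l\leq k}\sup_{t\in I}\|\partial_t^lu(t)\|_{H^1},\qquad
\|F\|'_{k,I}:=\sum_{l\leq k}\sup_{t\in I}\|\partial_t^lF(t)\|_{H^{-1}},
\]
and omit $I$ when it is $(-\infty,T]$.

\begin{lemm}\label{l:energy}
Let $I=[t_0,t_1]$ and $\lambda\geq1$. Suppose that $\varepsilon$ is smooth,
$\frac12\leq\varepsilon\leq2$, and
$|\partial_t^l\varepsilon|\leq A_l\lambda^l$ for all $l$. Then for
$u\in C^\infty(I;H^1)$,
\[
\|u\|_{k,I}\leq C\big(\lambda e^{\Var_I\varepsilon}\big)^{c_k}
\Big(\sum_{l\leq k+1}\|\partial_t^lu(t_0)\|_{H^1}
+\|P_\varepsilon u\|'_{k+1,I}\Big).
\]
Here $c_k$ depends only on $k$, and $C$ depends only on $k$, the $A_l$ and an
upper bound for $|I|$.
\end{lemm}

\begin{proof}
Put $F=P_\varepsilon u$, $u_l=\partial_t^lu$ and
$E_l=\int(\varepsilon|\partial_tu_l|^2+|\nabla u_l|^2+|u_l|^2)\,dx$. Since
\[
\varepsilon\partial_t^2u_l-\Delta u_l=\partial_t^lF
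-\sum_{i\leq l}\binom{l+1}{i}(\partial_t^{l+1-i}\varepsilon)\,\partial_tu_i,
\]
we have
\[
E_l'\leq2\langle\partial_t^lF,\partial_tu_l\rangle
+\big(C+(4l+2)\|\partial_t\varepsilon\|_{L^\infty_x}\big)E_l
+C\lambda^{2l+2}\sum_{i<l}E_i .
\]
We integrate over $[t_0,t]$. After an integration by parts in time, the first
term contributes at most
$\frac12E_l(t)+E_l(t_0)+\int_{t_0}^tE_l+C(\|F\|'_{l+1,I})^2$. Gronwall's
inequality and induction on $l$ finish the proof.
\end{proof}

By density, $G_\varepsilon$ extends to an inverse of
$P_\varepsilon:\mathscr X\to\mathscr Y$. If $\varepsilon$ is independent of
$t$ we can take $\lambda=1$, and the estimate is uniform in $\varepsilon$. In
that case
$G_\varepsilon-G_0=-G_\varepsilon(\varepsilon-1)\partial_t^2G_0$ gives
\begin{equation}\label{eq:static}
\|(G_\varepsilon-G_0)F\|_k\leq C\|\varepsilon-1\|_{L^\infty}\|F\|'_{k+4}.
\end{equation}

\begin{lemm}\label{l:reg}
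Let $O'\Subset O\subset\RR^n$ be open sets. Suppose that
$P_\varepsilon u=0$ in $I\times O$, where
$\varepsilon=\varepsilon(x_1)\in[\frac12,2]$. Then the functions
$\partial_t^l\partial_{x'}^\beta\partial_{x_1}^iu$, $i\leq1$, are bounded on
$I\times O'$ by seminorms of $u$ in $C^\infty(I;H^1(O))$, uniformly in
$\varepsilon$. If $\varepsilon=1$, the norm of $u$ in $C^k(I\times O')$ is
bounded by a multiple of its norm in $C^{k+n}(I;H^1(O))$.
\end{lemm}

\begin{proof}
The equation $\Delta u=\varepsilon\partial_t^2u$ bounds $u$ in
$C^\infty(I;H^2_{\rm loc})$. As $\partial_{x'}u$ solves the same equation,
induction bounds all $\partial_t^l\partial_{x'}^\beta u$ in $H^2_{\rm loc}$.
We then use Sobolev embeddings in $x_1$ and in $x'$. The last statement
follows from $\Delta^lu=\partial_t^{2l}u$ and elliptic regularity.
\end{proof}

\subsection{From black boxes to cells}\label{s:cells}

A \emph{cell} with centre $(s,z)$ and size $d>0$ is an operator which, after
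translating $(s,z)$ to the origin, is given by
\begin{equation}\label{eq:cell}
\begin{gathered}
Ku=f(t)\,\delta_0(x_1)\int a(t',x')\,\partial_tu(t',0,x')\,dt',\\
a\in\Cc(\{-d<t<0,\ |x'|<d\}),\qquad f\in C^\infty(\RR),\quad f|_{t\leq d}=0.
\end{gathered}
\end{equation}
A \emph{chain} is a finite sequence of cells $K_j$ of size $d$ with centres
$(s_j,z_j)$, $s_1<s_2<\cdots$, such that the intervals and the balls
\[
I_j:=[s_j-d,s_j+d]\subset(0,\infty),\qquad B_j:=B(z_j,8d)\Subset B,
\]
are pairwise disjoint. By the trace theorem each
$K_j:\mathscr X\to\mathscr Y$ is continuous, and it only uses the values of
$u$ on $I_j\times B_j$. The \emph{response} of the chain to $F$ is
\begin{equation}\label{eq:chain}
u^\infty=\sum_{j\geq0}u_j^\infty,\qquad u_0^\infty:=G_0F,\qquad
u_j^\infty:=G_0K_j\sum_{0\leq i<j}u_i^\infty .
\end{equation}

\begin{prop}\label{p:chain}
Let $G,\mathscr B,\Omega,k,\delta$ be as in Theorem \ref{t:3}, with the
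elements of $\mathscr B$ supported in $\{t>0\}$. There is a chain such that
$\sup_{F\in\mathscr B}\|u^\infty-GF\|_{C^k(\Omega)}<\delta$.
\end{prop}

The proof uses point sources. For $f\in C^\infty(\RR)$ vanishing for $t\leq0$
we put $\psi_{f,z}:=G_0(f(t)\delta_z(x))$. For $t>0$ the forward fundamental
solution of $\Box$ is a multiple of $\chi_+^{(1-n)/2}(t^2-|x|^2)$ -- see
\cite[\S 6.2]{Ho}. This gives the following facts for $r=|x-z|>0$.
\begin{itemize}
\item $\psi_{f,z}$ is smooth in $(t,x,z)$, and its derivatives of order $k$
are locally bounded in terms of $k+n$ derivatives of $f$.
\item $\psi_{f,z}(\bullet,x)=f*e_r$, where $e_r\in\mathscr D'(\RR)$ is
supported in $[r,\infty)$ and is not smooth at $r$.
\end{itemize}

A \emph{link} is a pair $(\ell,\psi)$, where
\begin{equation}\label{eq:link}
\ell(u)=\partial_t^mu(s,y),\qquad\psi=\psi_{f,z},\qquad
\supp f\subset(s+|y-z|,\infty),
\end{equation}
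with $m\geq1$, $s>0$ and $y,z\in B$. It is \emph{local} if $y=z$. Note that
$\psi$ vanishes near $(s,y)$. A \emph{network} is a finite family of links
with $y_i\neq z_j$ for $i\neq j$. With $u_0=G_0F$, its response is
\begin{equation}\label{eq:net}
u=u_0+\sum_jc_j\psi_j,\qquad c_j=\ell_j(u).
\end{equation}
Since $\ell_i(\psi_j)=0$ unless $s_i>s_j$, this linear system for the $c_j$ is
triangular. The response depends continuously on $(s_j,y_j,z_j)$, in
$C^k(\Omega)$ and uniformly for $F\in\mathscr B$. All approximations below are
meant in this sense.

\begin{proof}[Proof of Proposition \ref{p:chain}]
\emph{Step 1: a causal kernel.} Let $D_bu(t,x)=u(t/b,x/b)$. Then
$b^2D_bGD_b^{-1}$ is a causal black box for the ball of radius $bR$, and it
approximates $G$ as $b\to1-$. We may therefore assume that \eqref{eq:box}
holds outside a smaller closed ball. Choose $\rho\in C^\infty(\RR^n)$ equal to
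$0$ near that ball and to $1$ near $\RR^n\setminus B$.

By the support condition, $D:=G-G_0$ extends to smooth functions supported in
$\RR\times\supp\rho$ whose support meets each set $\{t\leq c\}$ in a compact
set. On these $\Box D=D\Box=0$. From $\Box(\rho u_0)=F+[\Box,\rho]u_0$ we get
$DF=-D[\Box,\rho]u_0$. Since $\Box(\rho DF)=[\Box,\rho]DF$, it follows that
\[
GF=u_0+G_0\mathcal Ku_0\ \text{ on $Z$},\qquad
\mathcal K:=-[\Box,\rho]D[\Box,\rho].
\]
We approximate $\mathcal Ku_0$ by $\mathcal K(\varphi*u_0)$, where $\varphi$
is a mollifier supported in $\{t>|x|\}$. The new operator has a smooth kernel.
Using $u_0=\int_0^t\partial_tu_0$ we can write
\[
\mathcal K(\varphi*u_0)(t,z)=\int_0^\infty\!\!\int
\mathsf K(t,z,s,y)\,\partial_tu_0(s,y)\,dy\,ds .
\]
Here $\mathsf K$ is smooth. On its support $y$ and $z$ lie in a compact subset
of $B$, and $t-s\geq|y-z|+c$ for some $c>0$. Applying $G_0$ gives the integral
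of $\partial_tu_0(s,y)\psi_{\mathsf K(\bullet,z,s,y),z}$ with respect to
$(z,s,y)$, and on $\Omega$ only a compact set of these variables contributes.
Riemann sums show that $GF$ is approximated by
\begin{equation}\label{eq:open}
u=u_0+\sum_i\ell_i(u_0)\psi_i,
\end{equation}
where the $(\ell_i,\psi_i)$ are finitely many links. Moving the points
slightly, we arrange that $y_i\neq z_j$ for all $i$ and $j$.

\emph{Step 2: a network.} The functionals in \eqref{eq:open} act on $u_0$,
while those in \eqref{eq:net} act on $u$. Put
$\mathsf A_{ij}=\ell_i(\psi_j)$. If $\mathsf A_{ij}\neq0$ then
$s_i-s_j>|y_i-y_j|$. Hence $\mathsf A$ is nilpotent, and the entry
$\mathsf B_{ij}$ of $\mathsf B=(I+\mathsf A)^{-1}$ vanishes unless
$s_i-s_j\geq|y_i-y_j|$. Applying the $\ell_j$ to \eqref{eq:open} gives
$\ell_i(u_0)=\sum_j\mathsf B_{ij}\ell_j(u)$. By the triangle inequality the
pairs $(\ell_j,\mathsf B_{ij}\psi_i)$ satisfy \eqref{eq:link}, so $u$ is the
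response of the network which they form. After a small perturbation, all the
points $y$ and $z$ of this network are distinct.

\emph{Step 3: local links.} We replace the links, one at a time, by pairs of
local links. Given \eqref{eq:link} with $r=|y-z|>0$, choose $s'$ with
$s+r<s'<\inf\supp f$. Let $l$ be a large integer. For some $m'\geq1$ the
functional
\[
\Cc((s,s'))\ni h\longmapsto\ell'(\psi_{h,y})=(h*e_r^{(m')})(s'),\qquad
\ell'(u):=\partial_t^{m'}u(s',z),
\]
is unbounded for the $C^l$ norm. Otherwise all derivatives of $e_r$ would have
order at most $l$ near $r$, and $e_r$ would be smooth there. So there are
$h_\nu\to0$ in $C^l$ and numbers $b_\nu\to0$ with
$b_\nu\ell'(\psi_{h_\nu,y})=1$. We replace $(\ell,\psi)$ by the local links
\[
(\ell,\psi_{h_\nu,y})\quad\text{and}\quad(\ell',b_\nu\psi).
\]
If $l$ is large enough then $\psi_{h_\nu,y}\to0$ in $C^k(\Omega)$, and
$\ell_j(\psi_{h_\nu,y})\to0$ for all the other links. In the new system
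\eqref{eq:net} we use the unknowns $c=\ell(u)$, $c'=b_\nu\ell'(u)$ and the
other $c_j$. Then $c'$ is the coefficient of $\psi$ in $u$, and
\[
c'=c+b_\nu\ell'\Big(u_0+\sum_jc_j\psi_j\Big).
\]
As $\nu\to\infty$ this triangular system converges to the old one,
supplemented by $c'=c$. The responses therefore converge. After finitely many
replacements, and a small change of the times, we have a network of local
links with distinct $z_j$ and distinct $s_j$.

\emph{Step 4: cells.} We order the links by time. For small $d$ we replace the
$j$th link by the cell with centre $(s_j,z_j)$, the same $f_j$, and
$a_j=(-\partial_t)^{m_j-1}\varphi_d$. Here $\varphi_d(t,x')\geq0$ has integral
$1$ and is supported as in \eqref{eq:cell}. Then
$u_j^\infty=\int\psi_{f_j,z}\,d\mu_j(z)$, with a measure $\mu_j$ supported in
$B(z_j,d)$. By induction on $j$, as $d\to0$ its total variation stays bounded,
its integral tends to $c_j$, and $u_j^\infty\to c_j\psi_j$ in
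$C^\infty(\{x\neq z_j\})$.
\end{proof}

\section{A cell made of a weak modulation}\label{s:cell}

In this section we fix a chain, $0<\alpha<1$ and $T>\max s_j+d$. We work with
one cell and translate its centre to the origin, keeping the letter $T$ for
the translated final time. The construction has two integer parameters
$N,J\geq1$, and $\lambda\to\infty$. Multiplicative constants may depend on $N$
and $J$.

\subsection{Review of parametric resonance}

For $\sigma\in C^\infty(\RR;[-\frac18,\frac18])$ we put, following \cite{CDS},
\begin{equation}\label{eq:prof}
\begin{gathered}
\Theta(\theta)=2\int_0^\theta\sigma(\theta')\cos^2\theta'\,d\theta',\qquad
w_\sigma=e^\Theta\cos\theta,\\
q_\sigma=1+4\sigma\sin2\theta-2\sigma'\cos^2\theta-4\sigma^2\cos^4\theta .
\end{gathered}
\end{equation}
Then $w_\sigma''+q_\sigma w_\sigma=0$, and $\mathbf w=(w_\sigma,w_\sigma')$
satisfies $|\mathbf w|\asymp e^\Theta$. For a solution of
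$v''+q_\sigma v=\varphi$ we write
\[
(v,v')=c\,\mathbf w+W|\mathbf w|^{-2}(-w_\sigma',w_\sigma).
\]
Differentiating $W=w_\sigma v'-w_\sigma'v$ and
$c=(vw_\sigma+v'w_\sigma')|\mathbf w|^{-2}$ gives
\begin{equation}\label{eq:cW}
W'=w_\sigma\varphi,\qquad
|c'|\leq|q_\sigma-1|\,|W|\,|\mathbf w|^{-2}+|\varphi|\,|\mathbf w|^{-1}.
\end{equation}
We use this once in space and once in time.

\smallskip\noindent\textbf{The grating.}
Let $h=\lambda^{-\alpha}$ and $\sigma=-h\varsigma$, where $\varsigma$ is
smooth and odd, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
$\Theta=-h|\theta|+O(1)$. We put
\[
q(x_1)=q_\sigma(\lambda x_1),\qquad w(x_1)=w_\sigma(\lambda x_1),\qquad
\kappa=\lambda^{1-\alpha},\qquad Y_0=-q^{-1}\partial_{x_1}^2-\lambda^2 .
\]
The functions $q$ and $w$ are even, $Y_0w=0$, and $|w|\leq Ce^{-\kappa|x_1|}$.
For $|\lambda x_1|\leq1$ we have $q=1$ and $w=\cos\lambda x_1$. Let
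$\mathcal C$ be the space of continuous functions of $x_1$ with the norm
$\sup e^{\kappa|x_1|/2}|\varphi|$, and let
\[
\Pi\varphi:=w\int\varphi wq\,dx_1\Big/\int w^2q\,dx_1 .
\]

\begin{lemm}\label{l:gap}
The operator $\Pi$ is uniformly bounded on $\mathcal C$. There is an operator
$\mathcal R$ on $\mathcal C$, of norm $O(\lambda^{\alpha-2})$, which maps even
functions to even functions and satisfies $Y_0\mathcal R=I-\Pi$.
\end{lemm}

\begin{proof}
The first claim follows from $\int w^2q\,dx_1\asymp\kappa^{-1}$. For the
second it is enough to solve $Y_0v=\varphi$ when $\Pi\varphi=0$ and
$\|\varphi\|_{\mathcal C}\leq1$. With $\theta=\lambda x_1$ the equation reads
$v''+q_\sigma v=-\lambda^{-2}q_\sigma\varphi$. We take the solution with
$c(0)=0$ and $W(-\infty)=0$. As $\Pi\varphi=0$, we also have $W(+\infty)=0$.
Since $|q_\sigma-1|\leq Ch$, \eqref{eq:cW} gives in turn
\[
|W|\leq C\lambda^{-2}h^{-1}e^{-3h|\theta|/2},\quad
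|c'|\leq C\lambda^{-2}e^{h|\theta|/2},\quad
|v|\leq C\lambda^{-2}h^{-1}e^{-h|\theta|/2}.
\]
If $\varphi$ is even then $W(0)=0$, so $v(0)=v'(0)=0$ and $v$ is even.
\end{proof}

\noindent\textbf{The pump.}
Fix $\vartheta\in\Cc((0,1))$ with $\vartheta\geq0$ and $\int\vartheta=1$. We
now use \eqref{eq:prof} with
\[
\sigma(\theta)=\frac{6N\log\lambda}{\lambda\tau}\,
\vartheta\Big(\frac{\theta}{\lambda\tau}\Big),\qquad
\tau=\lambda^{(\alpha-1)/2},
\]
and put
\[
p(t)=\frac1{q_\sigma(\lambda t)},\qquad\gamma(t)=e^{\Theta(\lambda t)},\qquad
\Gamma=\gamma(\tau),\qquad\mathcal T=\partial_tp\,\partial_t+\lambda^2 .
\]
Then $p-1\in\Cc((0,\tau))$ and $\partial_t^l(p-1)=O(\lambda^{l-\alpha})$. Also
$\int(|\sigma'|+|\sigma''|+\sigma^2)=o(1)$, so an integration by parts gives
$\Theta=\int_0^\theta\sigma+o(1)$. Thus $\gamma$ increases from $1$ to
$\Gamma\asymp\lambda^{6N}$.

\begin{lemm}\label{l:gain}
The solution of $\mathcal TA=0$ equal to $\sin\lambda t$ for $t\leq0$ equals
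$\Gamma\sin\lambda t$ for $t\geq\tau$. Every solution satisfies
\begin{equation}\label{eq:gain}
|(\lambda A,\partial_tA)(t)|\leq
C\,\frac{\gamma(t)}{\gamma(s)}\,|(\lambda A,\partial_tA)(s)|,\qquad s\leq t.
\end{equation}
For large $\lambda$ we have $\int|p'/p|\,dt\leq6\log\Gamma$.
\end{lemm}

\begin{proof}
The solutions are $A(t)=-v'(\lambda t)$, where $v''+q_\sigma v=0$, and then
$p\,\partial_tA=\lambda v(\lambda t)$. Taking $v=w_\sigma$ gives the first
claim. In general $W$ is constant, and for $\theta\geq\theta_0$ \eqref{eq:cW}
gives
\[
|c(\theta)-c(\theta_0)|\leq
C|W|\int_{\theta_0}^\infty(\sigma+|\sigma'|)e^{-2\Theta}
\leq C|W|e^{-2\Theta(\theta_0)} .
\]
This implies \eqref{eq:gain}. Finally,
$q_\sigma'=8\sigma\cos2\theta+O(|\sigma'|+|\sigma''|+\sigma^2)$ and
$\int\sigma\cos^22\theta=\frac12\int\sigma+o(1)$. By the Cauchy--Schwarz
inequality, $\int|p'/p|\,dt\leq(4\sqrt2+o(1))\int\sigma$, and $4\sqrt2<6$.
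\end{proof}

\subsection{Construction of the medium}

We need one more profile. It will prevent radiation at frequency $2\lambda$.
For $\nu=1,2$ let $\mathscr V_\nu$ be the space of even complex solutions of
$(\partial_\theta^2+\nu^2)^Je=0$ on $[-1,1]$.

\begin{lemm}\label{l:omega}
There is a real even $\omega\in\Cc((-1,1))$ such that
\[
\int\omega(\theta)\cos\theta\,d\theta=1,\qquad
\int\omega\,e_1e_2\,d\theta=0\quad
\text{for all }e_1\in\mathscr V_1,\ e_2\in\mathscr V_2 .
\]
\end{lemm}

\begin{proof}
It is enough to show that $\cos\theta$ is not in the span of the products
$e_1e_2$. A basis of $\mathscr V_\nu$ is given by
$\partial_\xi^i\cos\xi\theta|_{\xi=\nu}$, $0\leq i<J$. The product of the
basis elements with indices $i$ and $i'$ is $\theta^{i+i'}$ times a
trigonometric polynomial. Terms with different powers of $\theta$ are
independent, so $\cos\theta$ would have to be a multiple of
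$\cos\theta\cos2\theta$, which it is not.
\end{proof}

We choose cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\chi_0\in\Cc(B(0,3d))$, equal to $1$ on $B(0,2d)$;
\item $\chi_1\in\Cc(B(0,7d))$, equal to $1$ on $B(0,6d)$;
\item $\rho\in\Cc((-d,d))$, equal to $1$ near $0$;
\item $\phi\in\Cc(\{|x'|<d\})$, equal to $1$ on the projection $\Sigma$ of
$\supp a$ to the $x'$ variables.
\end{itemize}
In the ball $B(0,8d)$ of our cell we define
\begin{equation}\label{eq:eps}
\begin{gathered}
\varepsilon=\eg\ep+\varepsilon_{\rm in}+\varepsilon_{\rm out},\qquad
\eg=1+\chi_0(q-1),\qquad\ep=1+\chi_1(p-1),\\
\varepsilon_{\rm in}=\eta\,a(t,x')\,(\rho qw)(x_1)\sin\lambda t,\qquad
\varepsilon_{\rm out}=\lambda^{-N}b(t)\phi(x')\omega(\lambda x_1)
\cos\lambda t,\\
b(t)=\int_{-\infty}^tf,\qquad\eta=4\lambda^N/\Gamma\asymp\lambda^{-5N}.
\end{gathered}
\end{equation}
We do this for every cell of the chain, with its own $N=N_j$, and put
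$\varepsilon=\eg=1$ outside the balls. With $\Pg:=P_{\eg}$ we then have
\begin{equation}\label{eq:split}
P_\varepsilon=\Pg+\sum_j(\Qp_j+\Qi_j+\Qo_j),
\end{equation}
where, for each cell,
\[
\Qp=\partial_t\eg(\ep-1)\partial_t,\qquad
\Qi=\partial_t\varepsilon_{\rm in}\partial_t,\qquad
\Qo=\partial_t\varepsilon_{\rm out}\partial_t .
\]
We also put $L=-\eg^{-1}\Delta$. The signal arriving at the cell is a family
$U=U_\lambda$ such that
\begin{equation}\label{eq:U}
U\text{ is bounded in }C^\infty([-d,d];H^1(B(0,8d))),\qquad\Pg U=0 .
\end{equation}
All estimates below are uniform over such families with given bounds.

\subsection{Transparency of the pump}

The pump has a large gain, but it lasts too short a time to affect the signal.

\begin{lemm}\label{l:pump}
Let $r$ solve $(\Pg+\Qp)r=-\Qp U$, with $r=0$ for $t\leq0$. Then $r=O(\tau)$
in $C^\infty([\tau,T];H^1(\RR^n))$ and in
$C^\infty((-\infty,T];H^1(\{|x|>7d\}))$.
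\end{lemm}

\begin{proof}
Let $\mathscr D$ be the space of smooth functions of $x$ supported in
$\supp\chi_1$, with the seminorms $\|L^l\varphi\|_{H^1}$, $l\geq0$. Consider
multipliers which are bounded in $C^\infty$ and constant on $B(0,6d)$, such as
$\lambda^{-l}\partial_t^l\ep^{-1}$. They act uniformly boundedly on
$\mathscr D$. Indeed, they commute with $L$ on $B(0,6d)$, while for
$3d<|x|<8d$ we have $L=-\Delta$ and elliptic regularity applies. In the same
way, as $LU=-\partial_t^2U$, the product of $\partial_t^lU$ with such a
multiplier supported in $\supp\chi_1$ is bounded in $\mathscr D$.

For $0\leq t\leq\tau$ define
\[
r_0=\int_0^t(\ep^{-1}-1)\partial_tU\,dt',\qquad
r_{i+1}=-\int_0^t\ep^{-1}(t')\int_0^{t'}Lr_i\,dt''\,dt' .
\]
Since $\lambda\tau\geq1$, induction gives
$\partial_t^lr_i=O(\lambda^l\tau^{2i+1})$ in $\mathscr D$. From
$\Pg+\Qp=\eg(\partial_t\ep\partial_t+L)$ we get
\[
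(\Pg+\Qp)\Big(r-\sum_{i\leq m}r_i\Big)=-\eg Lr_m .
\]
Lemmas \ref{l:energy} and \ref{l:gain} show that
$\|r-\sum_{i\leq m}r_i\|_{k,[0,\tau]}=O(\lambda^C\tau^{2m+1})$, where $C$ does
not depend on $m$. For any $k$ this is $O(\tau)$ once $m$ is large. As the
$r_i$ vanish for $|x|>7d$, this proves the claim for $t\leq\tau$.

Near $t=\tau$ we have $\ep=1$, so $\partial_tr_0=0$ and
$\partial_t^2r_{i+1}=-Lr_i$. By their definition, $r_i$ and
$\partial_tr_{i+1}$ are $O(\tau)$ in $\mathscr D$. Hence all
$\partial_t^lr_i(\tau)$, and therefore all $\partial_t^lr(\tau)$, are
$O(\tau)$ in $H^1$. For $t\geq\tau$ we have $\Pg r=0$, and Lemma
\ref{l:energy} applies with no loss in $\lambda$.
\end{proof}

\subsection{The stored wave}

We now solve for the wave created by $\varepsilon_{\rm in}$. Put
\[
\ell(x'):=\int a(t,x')\,\partial_tU(t,0,x')\,dt,\qquad\text{so that}\quad
KU=f(t)\delta_0(x_1)\ell(x').
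\]
By Lemma \ref{l:reg}, $\ell$ is bounded in $C^\infty$.

\begin{prop}\label{p:store}
There is a smooth $v$, supported in $\{t\geq-d,\ |x_1|<d,\ x'\in\Sigma\}$,
such that for all $l$
\begin{gather}
|\partial_t^lv|\leq C_l\,\eta\lambda^l\gamma(t),\label{eq:v1}\\
\|(\Pg+\Qp)v+\Qi U\|'_l\leq C_l\lambda^{N+l+1-J(1-\alpha)}.\label{eq:v2}
\end{gather}
For $d\leq t\leq T$ and $|\lambda x_1|\leq1$,
\begin{equation}\label{eq:v3}
\partial_tv=-2\lambda^{N+1}\Re\big(e^{i\lambda t}V(t,\lambda x_1,x')\big),
\end{equation}
where $V(t,\bullet,x')\in\mathscr V_1$ vanishes for $x'\notin\Sigma$, and
$V-\ell(x')\cos\theta\to0$ in $C^\infty$.
\end{prop}

\begin{proof}
On $B(0,2d)$ we have
\[
\Pg+\Qp=q(\mathcal T+Y_0+Y_1),\qquad Y_1:=-q^{-1}\Delta_{x'}.
\]
Let $\mathscr A^\mu$ be the class of families of smooth functions $\varphi$ on
$(-\infty,T+1]\times\RR^n$, supported in $\{t\geq-d,\ x'\in\Sigma\}$, with
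\[
\|\partial_t^i\mathcal T^l\partial_{x'}^\beta\varphi(t,\bullet,x')
\|_{\mathcal C}\leq C_{il\beta}\,\lambda^{\mu+i+l}\gamma(t)
\quad\text{for all }i,l,\beta .
\]
The point of this definition is that $\mathcal T$ costs only one power of
$\lambda$. The operators $\Pi$, $\mathcal R$ and $Y_1$ commute with
$\partial_t$, $\mathcal T$ and $\partial_{x'}$, so they raise the order $\mu$
by $0$, $\alpha-2$ and $0$.

The forward inverse $\mathcal G$ of the ordinary differential operator
$\mathcal T$ lowers the order by $1$. For $l=0$ and $i\leq1$ this follows from
\eqref{eq:gain} and Duhamel's formula. For $l=0$ and $i\geq2$ we use the
equation, and for $l\geq1$ we use
$\mathcal T^l\mathcal G=\mathcal T^{l-1}$. Hence
$\mathcal P:=\mathcal G\Pi+\mathcal R$ lowers the order by $1$, and
\[
(\mathcal T+Y_0+Y_1)\mathcal P=I+\mathcal N,\qquad
\mathcal N:=\mathcal T\mathcal R+Y_1\mathcal P:
\mathscr A^\mu\to\mathscr A^{\mu+\alpha-1}.
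\]

We have $\Qi U=-\eta qS$, where
$S=-\partial_t(a\rho w\sin\lambda t\,\partial_tU)$. This function is supported
in $\{t<0\}$, and there
$\mathcal Te^{\pm i\lambda t}
=e^{\pm i\lambda t}(\pm2i\lambda\partial_t+\partial_t^2)$.
Lemma \ref{l:reg} therefore gives $S\in\mathscr A^1$. We put
\[
v=\eta\rho(x_1)v_0,\qquad
v_0=\mathcal P\sum_{i<J}(-\mathcal N)^iS\in\mathscr A^0 .
\]
Then \eqref{eq:v1} holds, and
\begin{equation}\label{eq:v0}
(\mathcal T+Y_0+Y_1)v_0-S\in\mathscr A^{1-J(1-\alpha)},\qquad
v_0-\mathcal G\Pi S\in\mathscr A^{\alpha-1}.
\end{equation}
The terms $(1-\rho)S$ and
$[\partial_{x_1}^2,\rho]v_0=2\partial_{x_1}(\rho'v_0)-\rho''v_0$ are
$O(e^{-c\kappa})$ in every norm $\|\bullet\|_l'$. As
$\eta\Gamma=4\lambda^N$, we obtain \eqref{eq:v2}.

To prove \eqref{eq:v3}, say that $\varphi$ has \emph{type} $l\geq1$ if, for
$t\geq0$, it is even in $\theta=\lambda x_1$ and satisfies
$(\partial_\theta^2+1)^l\varphi=0$ on $[-1,1]$. Multiples of $w$ have type
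$1$, and $\mathcal T$ and $Y_1$ preserve the type. On $[-1,1]$ we have
$Y_0=-\lambda^2(\partial_\theta^2+1)$, so $\mathcal R$, $\mathcal P$ and
$\mathcal N$ raise the type by at most one. Since $S=0$ for $t\geq0$, both
$\mathcal PS$ and $\mathcal NS$ have type $1$. Thus $v_0$ has type $J$, that
is, it restricts to an element of $\mathscr V_1$.

Next we compute the leading term. By Lemma \ref{l:reg},
\[
\Pi S=-w\,\partial_t(\tilde a\sin\lambda t),\qquad
\tilde a=a\,\partial_tU|_{x_1=0}+O(\kappa^{-1})\ \text{ in }\Cc .
\]
For $t$ near $0$, an integration by parts shows that $\mathcal G\Pi S$ is $w$
times
\[
-\int\cos\lambda(t-s)\sin\lambda s\,\tilde a(s,x')\,ds
=-\tfrac12\big((\ell+o(1))\sin\lambda t+o(1)\cos\lambda t\big).
\]
Here $o(1)$ denotes functions of $x'$ tending to $0$ in $C^\infty$. By Lemma
\ref{l:gain}, for $t\geq\tau$ we get $\Gamma$ times an expression of the same
form. This contributes $(\ell+o(1))\cos\theta$ to $V$.

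For the remainder, take $\zeta\in\Cc((d/2,T+1))$ equal to $1$ on $[d,T]$ and
put
\[
v_1=(\lambda\Gamma)^{-1}\zeta(t)\,\partial_t(v_0-\mathcal G\Pi S).
\]
On $\supp\zeta$ we have $\mathcal T=\partial_t^2+\lambda^2$ and
$[\mathcal T,\zeta]=2\zeta'\partial_t+\zeta''$. So \eqref{eq:v0} gives
$\mathcal T^l\partial_{x'}^\beta v_1=O(\lambda^{l+\alpha-1})$ for all $l$ and
$\beta$. Since $|\xi^2-\lambda^2|\geq\lambda\,||\xi|-\lambda|$, the Fourier
transform in $t$ satisfies
\[
|\partial_{x'}^\beta\widehat v_1(\xi)|\leq
C_{l\beta}\,\lambda^{\alpha-1}\langle|\xi|-\lambda\rangle^{-l}.
\]
Therefore $v_1=\Re(e^{i\lambda t}V_1)$, where
$V_1=\pi^{-1}\int_0^\infty e^{i(\xi-\lambda)t}\,\widehat v_1(\xi)\,d\xi$ is
$O(\lambda^{\alpha-1})$ with all its derivatives in $(t,x')$. For
$|\theta|\leq1$ it takes values in the finite dimensional space
$\mathscr V_1$, so the same holds for derivatives in $\theta$.
\end{proof}

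The modulation $\varepsilon_{\rm in}$ also acts on $v$. The resulting error is
amplified by the pump, and we need to know that it stays small.

\begin{lemm}\label{l:second}
Let $e=G_\varepsilon\Qi v$. For $t\leq\tau$, $e$ is supported in $B(0,6d)$.
Moreover $\|\partial_t^le(\tau)\|_{H^1}\leq C_l\lambda^{c_l'-N}$, where $c_l'$
depends only on $l$.
\end{lemm}

\begin{proof}
The source is supported in $(-d,0)\times B(0,2d)$ and the speed of propagation
is at most $\sqrt2$. This gives the support property. By \eqref{eq:v1},
$\|\Qi v\|'_l\leq C\eta^2\lambda^{l+2}$. No pump is active on $[-d,0]$, so
$\Var_{[-d,0]}\varepsilon=O(1)$. Lemma \ref{l:energy} then bounds
$\|e\|_{l,[-d,0]}$ by $C\eta^2$ times a power of $\lambda$ which depends only
on $l$.

On $[0,\tau]$ the function $e$ solves $(\partial_tp\,\partial_t+L)e=0$, and so
does $L^le$. The energy
\[
E_l=\int\big(p\,\eg|\partial_tL^le|^2+|\nabla L^le|^2\big)dx
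\]
satisfies $E_l'\leq\max(-p'/p,0)E_l$. As $p(0)=p(\tau)$, Lemma \ref{l:gain}
gives
\[
E_l(\tau)^{1/2}\leq\exp\Big(\frac14\int|p'/p|\,dt\Big)E_l(0)^{1/2}
\leq\Gamma^{3/2}E_l(0)^{1/2}.
\]
Near $t=0$ and $t=\tau$ we have $L^le=(-1)^l\partial_t^{2l}e$. So $E_l(0)$ is
controlled by the bounds on $[-d,0]$. By Poincar\'e's inequality and
$\|\nabla\varphi\|^2\leq2\|\varphi\|\,\|L\varphi\|$, the energies at $t=\tau$
control the $H^1$ norms of the time derivatives of $e$. It remains to note
that $\eta^2\Gamma^{3/2}\asymp\lambda^{-N}$.
\end{proof}

\subsection{Emission}

The modulation $\varepsilon_{\rm out}$ turns the stored wave into two sources.
One is close to $KU$. The other has frequency $2\lambda$ and, up to a small
error, does not radiate.

\begin{prop}\label{p:emit}
There are smooth $H$ and $\tilde v$, supported in $\{t\geq d,\ |x|<2d\}$, such
that for all $l$
\begin{gather}
\|H-KU\|_l'\to0,\qquad|\partial_t^l\tilde v|\leq C_l\lambda^l,\label{eq:H1}\\
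\|\Pg\tilde v+H+\Qo v\|_l'\leq C_l\lambda^{l+2-J}.\label{eq:H2}
\end{gather}
\end{prop}

\begin{proof}
From \eqref{eq:eps} and \eqref{eq:v3}, with $\theta=\lambda x_1$,
\[
-\varepsilon_{\rm out}\partial_tv
=\lambda b\,\omega(\theta)\big(\Re V+\Re(e^{2i\lambda t}V)\big).
\]
Hence $-\Qo v=H+\lambda^2\Re(e^{2i\lambda t}\omega V_2)$, where
\[
H=\lambda\omega(\theta)\,\partial_t(b\Re V),\qquad
V_2=(2i+\lambda^{-1}\partial_t)(bV).
\]
We have $L^2_{x'}L^1_{x_1}\subset H^{-1}$, and
$\lambda\omega(\lambda x_1)\cos\lambda x_1\to\delta_0$ in $H^{-1}(\RR)$. Since
$b'=f$, this gives $\|H-KU\|'_l\to0$.

Put $X=\partial_\theta^2+4$. The function $\omega V_2$ is even in $\theta$,
and by Lemma \ref{l:omega} it is orthogonal to $\mathscr V_2$. It is therefore
orthogonal to the kernel of $X^J$. Consequently the solution of
$X^JV_3=\omega V_2$ which vanishes near $\theta=-1$ also vanishes near
$\theta=1$. It is bounded in $C^\infty$. On its support $\Pg=\Box$, and
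\[
e^{-2i\lambda t}\,\Box\,e^{2i\lambda t}=-\lambda^2(X-Y),\qquad
Y:=\lambda^{-2}(4i\lambda\partial_t+\partial_t^2-\Delta_{x'}).
\]
The operators $X$ and $Y$ commute. For
\[
\tilde v=-\Re\Big(e^{2i\lambda t}\sum_{m<J}X^{J-1-m}Y^mV_3\Big)
\]
we get
$\Pg\tilde v=\lambda^2\Re\big(e^{2i\lambda t}(\omega V_2-Y^JV_3)\big)$. As
$Y^JV_3=O(\lambda^{-J})$ in $C^\infty$, the proposition follows.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:3}]
(a) Let $u=G_\varepsilon F$ and
$E=\int(\varepsilon|\partial_tu|^2+|\nabla u|^2)\,dx$. Then
\[
E'\leq2\sqrt2\,\|F\|_{L^2_x}E^{1/2}
+2\|\partial_t\varepsilon\|_{L^\infty_x}E,
\]
so $E^{1/2}\leq C\exp(\Var_I\varepsilon)$ on $I$. The claim follows from
\[
\langle(G_\varepsilon-G_0)F,\varphi\rangle
=\int(\varepsilon-1)\,\partial_tu\;\partial_tG_0^*\varphi\;dt\,dx .
\]

(b) After a translation, the elements of $\mathscr B$ are supported in
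$\{t>0\}$. We take the chain of Proposition \ref{p:chain}, and $T$ so large
that $\Omega$ and all the $I_j$ lie in $\{t<T\}$. Let $\varepsilon$ be given
by \eqref{eq:eps}, with $N_j$ and $J$ to be chosen. We multiply
$\varepsilon-1$ by a fixed cut-off in $t$ equal to $1$ near $[0,T]$, which
does not change $G_\varepsilon F$ for $t\leq T$. For large $\lambda$ the
result is in $\mathscr M$ and satisfies \eqref{eq:size}. It remains to show
that $G_\varepsilon F\to u^\infty$ in $C^k(\Omega)$. All estimates below are
uniform for $F\in\mathscr B$.

\emph{An approximate solution.} Put $u_0=G_{\eg}F$. For $j=1,2,\dots$ let
\[
U_j=u_0+\sum_{1\leq i<j}(r_i+u_i).
\]
Let $r_j,v_j,H_j,\tilde v_j$ be the functions which Lemma \ref{l:pump} and
Propositions \ref{p:store} and \ref{p:emit} associate to the $j$th cell and
$U=U_j$, and put $u_j=G_{\eg}H_j$. We claim that $U_j$ satisfies \eqref{eq:U}
and that
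\begin{equation}\label{eq:conv}
u_j\to u_j^\infty\ \text{ in }\mathscr X .
\end{equation}
For $u_0$ this is \eqref{eq:static}. Suppose that it holds for $i<j$. On
$I_j\times B_j$ the sources $F$ and $H_i$ vanish and the earlier pumps are
off, so $\Pg U_j=0$ there. By Lemma \ref{l:pump},
$U_j\to\sum_{0\leq i<j}u_i^\infty$ in $C^\infty(I_j;H^1(B_j))$. This gives
\eqref{eq:U}. Then \eqref{eq:conv} follows from \eqref{eq:H1},
\eqref{eq:static} and \eqref{eq:chain}.

We now put
\[
u=u_0+\sum_{j\geq1}(r_j+v_j+\tilde v_j+u_j).
\]
By \eqref{eq:conv}, Lemma \ref{l:pump} and the support properties of $v_j$ and
$\tilde v_j$,
\begin{equation}\label{eq:ext}
u\to u^\infty\ \text{ in }C^\infty((-\infty,T];H^1(\{|x|>R\})).
\end{equation}
The supports also show that $\Qi_ju=\Qi_j(U_j+v_j)$ and
$\Qp_ju=\Qp_j(U_j+r_j+v_j)$. Hence \eqref{eq:split} gives
\begin{equation}\label{eq:res}
P_\varepsilon u-F=\sum_j\big(\Qi_jv_j+\Qo_j(u-v_j)+F_j\big),
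\end{equation}
where $F_j$ is the sum of the expressions estimated in \eqref{eq:v2} and
\eqref{eq:H2}.

\emph{Choice of the $N_j$.} The coefficient of $\Qo_j$ is supported in
$\{t\geq s_j+d\}\times B_j$. On that set $u-v_j-\tilde v_j$ is bounded in
$C^\infty_tH^1_x$, by \eqref{eq:conv} and Lemma \ref{l:pump}. With
\eqref{eq:H1} this gives
\[
\|\Qo_j(u-v_j)\|'_l\leq C_l\lambda^{l+2-N_j}.
\]
On $I_j'=[s_j+\tau,T]$ only the later pumps act, so by Lemma \ref{l:gain}
\[
\Var_{I_j'}\varepsilon\leq40\sum_{i>j}N_i\log\lambda+O(1).
\]
Let $e_j$ be $G_\varepsilon$ applied to the first two terms with index $j$ in
\eqref{eq:res}. By Lemma \ref{l:second}, $e_j$ vanishes outside $B_j$ for
$t\leq s_j+\tau$. That lemma and Lemma \ref{l:energy} on $I_j'$ give
\[
\|e_j\|_{k+n,I_j'}\leq C\lambda^{-N_j+c(1+\sum_{i>j}N_i)},
\]
where $c$ depends only on $k+n$. Starting with the last cell and going
backwards, we choose the $N_j$ so that all these exponents are negative.

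\emph{Choice of $J$.} By \eqref{eq:v2}, \eqref{eq:H2} and Lemma
\ref{l:energy} on $[0,T]$,
\[
\|G_\varepsilon F_j\|_{k+n}\leq C\lambda^{c'-J(1-\alpha)},
\]
where $c'$ depends only on $k+n$ and the $N_i$. The medium depends on $J$
through $\omega$, but that affects only the multiplicative constants. We
choose $J>c'/(1-\alpha)$.

It now follows from \eqref{eq:ext} and \eqref{eq:res} that
$G_\varepsilon F-u^\infty\to0$ in $C^{k+n}((-\infty,T];H^1(\{|x|>R\}))$. This
difference is annihilated by $\Box$ on $Z$, so Lemma \ref{l:reg} gives
convergence in $C^k(\Omega)$. With Proposition \ref{p:chain} this proves
\eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Each $G_\varepsilon$ satisfies the first two conditions in \eqref{eq:box} and
propagates at speed at most $(\min\varepsilon)^{-1/2}$. If
$\varepsilon_\nu\to1$ uniformly, any limit is therefore a causal black box.

For the converse, let the sets $\Omega_\nu\Subset Z$ exhaust $Z$. We apply
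Theorem \ref{t:3}(b) with $\Omega=\Omega_\nu$, $k=\nu$, $\delta=1/\nu$ and
$\alpha=1-1/(2\nu)$. By \eqref{eq:size} and interpolation,
$\|\varepsilon_\lambda-1\|_{C^{1-1/\nu}}\leq C_\nu\lambda^{-1/(2\nu)}$. We
take $\varepsilon_\nu=\varepsilon_\lambda$, with $\lambda$ so large that this
is less than $1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The necessity of \eqref{eq:causal} follows again from the bound on the speed
of propagation.

Suppose that $\mathscr S$ is causal. It then extends to smooth functions which
vanish near $-\infty$. For $F\in\Cc(Z)$ there is a unique such function $g^F$
with $G_0F=g^F_+(t-x)+g^F_-(t+x)$ for $|x|\leq R$. We define
\begin{equation}\label{eq:StoG}
GF(t,x)=G_0F(t,x)+\big((\mathscr S-I)g^F\big)_\pm(t\mp x),\qquad\pm x>R .
\end{equation}
Then $\Box GF=F$, and $G\Box F=F$ because $g^{\Box F}=0$. A source at
$(t',x')$ with $x'<-R$ contributes only to $g_+^F$, and only on
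$[t'-x',\infty)$. By \eqref{eq:causal}, its contribution to the last term in
\eqref{eq:StoG} is supported where
\[
t-x\geq t'-x'\ \text{ if }x>R,\qquad t+x\geq t'-x'-2R\ \text{ if }x<-R .
\]
In both cases $t-t'\geq|x-x'|$. Sources with $x'>R$ are treated in the same
way, so $G$ is a causal black box. Formula \eqref{eq:StoG} also relates
$G_\varepsilon$ to $\mathscr S_\varepsilon$.

Finally, choose $\rho\in C^\infty(\RR)$ equal to $0$ for $x<-R-2$ and to $1$
for $x>-R-1$. For $g\in\mathscr B$ the sources
\[
F=\Box\big(\rho(x)g_+(t-x)+\rho(-x)g_-(t+x)\big)
\]
form a bounded subset of $\Cc(Z)$, and $g^F=g$. Theorem \ref{t:2} applied to
this set completes the proof.
\end{proof}

\end{document}
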